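\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\gG}{\Gamma}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pr}{pr}

\begin{document}
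\title{Rational Manifold Models of Arithmetic Groups and Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rational manifold model for a group $\gG$ is a compact manifold with fundamental group $\gG$ and rationally acyclic universal cover. We find the least dimension of such a model for torsion-free arithmetic groups and for torsion-free finite index subgroups of mapping class groups and of $\Out(F_n)$. This answers the compact case of a question of Avramidi for these groups. We also extend the Bestvina--Feighn theorem on proper actions of arithmetic groups to mod $p$ acyclic manifolds, with a bound depending on $p$.
\end{abstract}

\section{Introduction}

A \emph{rational manifold model} for a discrete group $\gG$ is a compact manifold, possibly with boundary, whose fundamental group is $\gG$ and whose universal cover is rationally acyclic. We write $\qdim(\gG)$ for the least dimension of such a model. This is a rational counterpart of the action dimension of Bestvina, Kapovich, and Kleiner \cite{bkk}. Avramidi proved that every duality group of dimension $d \ge 3$ with a finite classifying space has $\qdim(\gG) \le d+3$ \cite[Theorem 3]{av}. In the same paper he asked the following.

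\begin{question}
What is the smallest dimension of a manifold rationally equivalent to $B\gG$?
\end{question}

For manifolds homotopy equivalent to $B\gG$, the answer is known for the three classical families of duality groups. It is the dimension of the symmetric space for arithmetic groups \cite{bf}, it is $6g-6$ for mapping class groups \cite{desp}, and it is $4n-6$ for $\Out(F_n)$ \cite{bkk}. These lower bounds come from the van Kampen obstruction, which has order two and so gives no information about rational models. We determine $\qdim$ for all three families.

\begin{theorem}\label{main}
Let $\gG$ be torsion-free.
\begin{enumerate}
\item If $\gG$ is an arithmetic subgroup of a connected semisimple $\qq$-group with $\qq$-rank $r$ and symmetric space $X$, then $\qdim(\gG) = \dim X - r + \min\{r,3\}$.
\item If $\gG$ has finite index in the mapping class group of a closed orientable surface of genus $g \ge 2$, then $\qdim(\gG) = 4g-2$.
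\item If $\gG$ has finite index in $\Out(F_n)$ and $n \ge 3$, then $\qdim(\gG) = 2n$.
\end{enumerate}
\end{theorem}

In particular, the Borel--Serre compactification is a smallest rational model exactly when $r \le 3$. For torsion-free finite index subgroups of $SL_n(\zz)$ with $n \ge 4$, the answer is $\binom{n}{2}+3$.

A rational model has $\ff_p$-acyclic universal cover for all large $p$, so we look for an obstruction at each prime. It is governed by an invariant of the dualizing module $D$ of $\gG$ over $\ff_p$. The \emph{depth} of $\gG$ is the least $j$ such that $H^j(\gG; D \otimes V) \ne 0$ for some module $V$.

\begin{theorem}\label{obstruction}
Let $\gG$ be a duality group of dimension $d$ and of depth $\delta$ over $\ff_p$. If $\gG$ acts properly on an orientable $\ff_p$-acyclic manifold $M$, then
$$\dim M \ge d + \min\Big\{\delta,\; 2 + \frac{\delta-2}{p-1}\Big\}.$$
\end{theorem}

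Here $M$ is any topological manifold, and the action need not be cocompact. We show that the depth of an arithmetic group is at least its $\qq$-rank, using the basis of the Steinberg module indexed by the chambers opposite to a given one. This gives the following.

\begin{corollary}\label{bfp}
Suppose an arithmetic group with $\qq$-rank $r \ge 2$ and symmetric space $X$ acts properly on an orientable $\ff_p$-acyclic manifold $M$. Then
$$\dim M \ge \dim X - \frac{p-2}{p-1}\,(r-2).$$
\end{corollary}

For $p=2$ this is the bound of Bestvina and Feighn \cite{bf}, with a different proof. We do not know if it is sharp for small odd primes when $r \ge 4$. We also do not settle Avramidi's question for noncompact manifolds with torsion at every prime. For those, our lower bounds can be smaller than the values in Theorem \ref{main} by one; see the remark at the end of the paper.

The proof of Theorem \ref{obstruction} draws on several earlier ideas. The boundary of a manifold model for a duality group is an equivariant Moore space for $D$, as Avramidi observed \cite{av}. For general actions, the substitute is the coarse Alexander duality of Kapovich and Kleiner \cite{kk}, who used it to rule out certain actions in codimension one. Carlsson showed that Steenrod operations can obstruct equivariant Moore spaces \cite{carlsson}. In characteristic two, Choi recently deduced vanishing of cohomology with coefficients in a module from vanishing with coefficients in its tensor square \cite[Proposition 4.4]{choi}. To handle odd primes, we apply the $p^{th}$ power operation after passing to a finite part of the cosimplicial model of the free loop space, for which see \cite{jones}.

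We define depth in Section \ref{depth} and study the complement of an orbit in Section \ref{ends}. Theorem \ref{obstruction} is proved in Section \ref{power}. Section \ref{arithmetic} treats arithmetic groups, and Section \ref{mcg} treats mapping class groups and $\Out(F_n)$.

\section{The Depth of a Duality Group}\label{depth}

We refer to \cite{bieri} for background. By a \emph{duality group} of dimension $d$ we mean a group $\gG$ with a finite classifying space such that $H^*(\gG;\zz\gG)$ is torsion-free and concentrated in degree $d$. Fix a field $\ff$. Modules are $\ff\gG$-modules, tensor products are over $\ff$ with the diagonal action, and $\Ext$ is over $\ff\gG$ unless indicated otherwise. Homology has coefficients in $\ff$ if none are shown.

The \emph{dualizing module} is $D = H^d(\gG;\ff\gG)$, regarded as a left module. It is nonzero. Dualizing a finite projective resolution of $\ff$ of length $d$ gives a projective resolution $\varepsilon: R \to D$ of length $d$. There are natural isomorphisms
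\begin{equation}\label{duality}
H^j(\gG;V) \cong H_{d-j}(\gG; D\otimes V), \qquad \Ext^j(D,V) \cong H_{d-j}(\gG;V).
\end{equation}

\begin{definition}
The \emph{depth} $\delta(\gG)$ over $\ff$ is the least $j$ for which there is a module $V$ with $H^j(\gG;D\otimes V) \neq 0$.
\end{definition}

Taking $V = \ff\gG$ shows that $\delta(\gG) \le d$. Combining the two isomorphisms in \eqref{duality} gives $\Ext^j(D, D\otimes V) \cong H^j(\gG;V)$. Therefore,
\begin{equation}\label{vanish}
\Ext^j(D,D^{\otimes s}) = 0 \quad \text{for } s \ge 2 \text{ and } j < \delta(\gG).
\end{equation}
A finite index subgroup has the same dimension and dualizing module as $\gG$. By Shapiro's lemma, its depth is at least $\delta(\gG)$.

\begin{example}
A Poincar\'e duality group has depth $0$, and a nonabelian free group of finite rank has depth $1$. To see the latter, write the group as $\pi_1$ of a compact orientable surface with boundary. Then $D$ is a submodule of $\ff[\mathcal{L}]$, where $\mathcal{L}$ is the set of boundary lines of the universal cover. Every orbit in $\mathcal{L}$ is infinite, so $\ff[\mathcal{L}] \otimes V$ has no nonzero invariants.
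\end{example}

\begin{lemma}\label{extension}
Let $1 \to N \to \gG \to Q \to 1$ be exact, where $N$ and $Q$ are duality groups. Then $\gG$ is a duality group whose dimension is the sum of those of $N$ and $Q$, and $\delta(\gG) \ge \delta(N)+\delta(Q)$.
\end{lemma}

\begin{proof}
The first statement is \cite[Theorem 9.10]{bieri}, which also identifies $D$ with $D_Q \otimes D_N$. Since $N$ acts trivially on $D_Q$ and has a finite classifying space, the Hochschild--Serre spectral sequence for $H^*(\gG;D\otimes V)$ has
$$E_2^{ij} = H^i\big(Q;\, D_Q \otimes H^j(N; D_N\otimes V)\big).$$
This vanishes if $i < \delta(Q)$ or $j<\delta(N)$.
\end{proof}

\section{The Complement of an Orbit}\label{ends}

A tower of modules $A_1 \leftarrow A_2 \leftarrow \cdots$ is \emph{pro-zero} if for each $i$ some map $A_{i'} \to A_i$ is zero. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. We regard a module as a constant tower. Additive functors and tensor products preserve pro-isomorphisms. A tower is pro-zero if $\varinjlim \Hom_\gG(A_i,V) = 0$ for all injective modules $V$, as one sees by embedding $A_i$ in an injective module.

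Suppose that $\gG$ acts properly on an orientable $\ff$-acyclic manifold $M$ of dimension $d+k$. The action is free because $\gG$ is torsion-free. Passing to the interior of $M$ and to a subgroup of index at most two, we may assume that $M$ has no boundary and that $\gG$ preserves orientation. Choose a compact exhaustion of $M/\gG$, and let $Y_1 \supset Y_2 \supset \cdots$ be the preimages in $M$ of the complements. We write $C(Y)$ for normalized singular chains, and $H^*_\gG(Y;V)$ for the cohomology of $\Hom_\gG(C(Y),V)$.

Poincar\'e duality in $M/\gG$, the acyclicity of $M$, and \eqref{duality} give natural isomorphisms
\begin{equation}\label{pd}
\varinjlim H^j_\gG(M,Y_i;V) = H^j_c(M/\gG;V) \cong H_{d+k-j}(\gG;V) \cong \Ext^{j-k}(D,V).
\end{equation}
Since $\Hom_\gG(D,D) \neq 0$, we have $k \ge 0$. After discarding finitely many $Y_i$, choose $t \in H^k_\gG(M,Y_1;D)$ corresponding to the identity of $D$. The next lemma is an equivariant form of coarse Alexander duality \cite{kk}.

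\begin{lemma}\label{alexander}
The tower $H_j(M,Y_i)$ is pro-zero for $j \ne k$, and $t$ induces a pro-isomorphism $H_k(M,Y_i) \to D$.
\end{lemma}

\begin{proof}
For injective $V$, the left side of \eqref{pd} is $\varinjlim \Hom_\gG(H_j(M,Y_i),V)$, and the right side vanishes if $j \ne k$. This proves the first claim. For $j=k$, naturality shows that the isomorphism from right to left is composition with $t$. Since $\Hom_\gG(-,V)$ is exact, the kernel and cokernel of $t$ both satisfy the criterion above.
\end{proof}

If $k=0$, then $D \cong \ff$, because each $H_0(M,Y_i)$ is $\ff$ or $0$. In that case $\delta(\gG) = 0$.

Now suppose that $1 \le k < \delta(\gG)$, and put $q = k-1$. The tower $H_0(M,Y_i)$ is pro-zero, so the $Y_i$ are nonempty. Since $H^k_\gG(M;D) = H^k(\gG;D) = 0$, the class $t$ is the coboundary of a class
$$u \in H^q_\gG(Y_1;D).$$
By Lemma \ref{alexander}, $\widetilde H_j(Y_i)$ is pro-zero for $j \ne q$, and $u$ induces a pro-isomorphism $\widetilde H_q(Y_i) \to D$. The cokernels of these maps form a pro-zero tower of surjections, so each map $\widetilde H_q(Y_i) \to D$ is onto.

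\begin{lemma}\label{low}
Over any field, $k \ge \min\{\delta(\gG),2\}$.
\end{lemma}

\begin{proof}
It remains to exclude $k=1<\delta(\gG)$. In this case $u$ is a locally constant equivariant function $Y_1 \to D$, and it does not vanish identically on any $Y_i$. The same is then true of the function $u \otimes u$. However, by \eqref{pd} there is an exact sequence
$$H^0(\gG;D\otimes D) \to \varinjlim H^0_\gG(Y_i;D\otimes D) \to \Hom_\gG(D,D\otimes D).$$
Its outer terms vanish by the definition of depth and \eqref{vanish}, which is a contradiction.
\end{proof}

To construct equivariant chain maps out of $R$, we will use the following lemma. Elements of degree $m$ in $\Hom_\gG(R,K)$ raise degree by $m$, and negative $\Ext$ groups are zero.

\begin{lemma}\label{lift}
Let $K_i$ be a tower of chain complexes of modules. Suppose that for each $j$, the tower $H_j(K_i)$ is pro-isomorphic to a module $A_j$ with $\Ext^{j-m}(D,A_j) = 0$. Then the tower $H_m(\Hom_\gG(R,K_i))$ is pro-zero.
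\end{lemma}

\begin{proof}
Filter by degree in $R$. The resulting spectral sequence gives a natural finite filtration of $H_m(\Hom_\gG(R,K_i))$, whose quotients are subquotients of $\Ext^s(D,H_{m+s}(K_i))$ for $0 \le s \le d$. Each of these towers is pro-zero.
\end{proof}

\section{An Obstruction at Each Prime}\label{power}

In this section $\ff = \ff_p$. The idea is that the free loop space of a Moore space for $D$ has a copy of $D$ in its homology, one degree lower than the Moore space, with tensor powers of $D$ above it. If the depth is large, then \eqref{vanish} lets us split off this copy equivariantly, and the splitting is incompatible with the $p^{th}$ power operation. The proof will use only finitely many products of the $Y_i$, and no loop spaces.

\subsection{Steenrod powers}

We recall some facts from \cite[Chapters VII and VIII]{se}. Let $\pi = \zz/p$, let $W$ be the standard free resolution of $\ff$ over $\pi$, and let $w_j$ be the standard generator of $H^j(\pi)$. For a space or simplicial set $Z$ with a $\pi$-action, $H^*_\pi(Z)$ is the cohomology of $\Hom_\pi(W \otimes C(Z),\ff)$. If $\psi \in H^*_\pi(Z)$ and $z$ is a $\pi$-invariant cycle, let $\psi/z \in H^*(\pi)$ be the class of $w \mapsto \psi(w \otimes z)$.

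Let $\pi$ permute the factors of $Y^p$ cyclically. There is a $\pi$-equivariant Eilenberg--Zilber map $\theta: W \otimes C(Y^p) \to C(Y)^{\otimes p}$, natural in $Y$. A $q$-cocycle $v$ on $Y$ with values in a vector space $V$ has an external power
$$\cP(v) = v^{\otimes p}\circ\theta: W \otimes C(Y^p) \to V^{\otimes p},$$
which is a $\pi$-equivariant cocycle of degree $pq$. If $v$ is $\gG$-equivariant, then so is $\cP(v)$, by naturality. Let $\Delta: Y \to Y^p$ be the diagonal. For $V = \ff$ and a $q$-cycle $z$ in $Y$, we have
\begin{equation}\label{p0}
\cP(v)/\Delta_* z = \lambda_q\, v(z)\, w_{(p-1)q},
\end{equation}
where $\lambda_q$ is a nonzero constant. This is the statement that the zeroth Steenrod power is the identity.

Let $S = \Delta^1/\partial\Delta^1$ be the simplicial circle, and let $T = S^p$. The fundamental cycle $[T] \in C_p(T)$ is $\pi$-invariant, since a $p$-cycle is an even permutation for odd $p$.

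\begin{lemma}\label{torus}
If $\psi \in H^m_\pi(T)$ and $\psi/[T] = 0$, then $\psi/\Delta_*[S] = 0$.
\end{lemma}

\begin{proof}
The complex $C(S)$ has zero differential, so $\theta$ identifies $H^*_\pi(T)$ with $H^*(\pi;H^*(S)^{\otimes p})$. Let $\alpha$ generate $H^1(S)$. Then $\pi$ permutes the monomials in $H^*(S)^{\otimes p}$ freely up to sign, except for $1^{\otimes p}$ and $\alpha^{\otimes p}$. Hence $H^*_\pi(T)$ is spanned by the classes $w_j$, the classes $w_j\cP(\alpha)$, and transfers of classes in $H^*(T)$.

Both slant products vanish on the $w_j$. They also vanish on transfers, since the transfer from the trivial group to $H^*(\pi)$ is zero. Finally, $w_j\cP(\alpha)/[T] = \pm w_j$. So if $\psi/[T]=0$, the coefficient of $w_{m-p}\cP(\alpha)$ in $\psi$ is zero, and the lemma follows.
\end{proof}

\subsection{Chains on products}

The set of $m$-simplices of $S$ is $S_m = \{0,1,\dots,m\}$, where $0$ is the base point. For a nonempty space $Y$, the spaces $Y^{S_m} = Y^{m+1}$ form a cosimplicial space. The coface $d^j: Y^m \to Y^{m+1}$ repeats the coordinate $x_j$ if $j<m$, and appends $x_0$ if $j=m$. The codegeneracies on $Y^{m+1}$ delete one of $x_1,\dots,x_m$.

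Let $N^m(Y) \subset C(Y^{m+1})$ be the intersection of the kernels of the codegeneracies. As for any cosimplicial module, $b = \sum_j (-1)^j d^j$ maps $N^{m-1}(Y)$ to $N^m(Y)$, and $b^2=0$. Let $\overline N(Y) \subset C(Y^p)$ be the intersection of the kernels of the $p$ projections to $Y^{p-1}$. Deleting $x_0$ gives a map $\rho: N^p(Y) \to \overline N(Y)$.

These subcomplexes are direct summands, cut out by the commuting idempotents which replace one coordinate by a chosen point of $Y$. By the K\"unneth theorem, there are natural isomorphisms
\begin{equation}\label{kunneth}
H_*(N^m(Y)) \cong H_*(Y) \otimes \widetilde H_*(Y)^{\otimes m}, \qquad H_*(\overline N(Y)) \cong \widetilde H_*(Y)^{\otimes p}.
\end{equation}

\subsection{Proof of Theorem \ref{obstruction}}

We use the notation of Section \ref{ends}. Passing to a subgroup of index two there is harmless, since the bound is increasing in $\delta$. By Lemma \ref{low}, we may assume $k \ge 2$. Put $a = k-2$, so that $q = a+1$, and suppose for contradiction that
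\begin{equation}\label{range}
\delta(\gG) > (p-1)a+2.
\end{equation}
Then $k<\delta(\gG)$, so the class $u$ is defined. We fix a cocycle representing it, viewed as an equivariant chain map $C(Y_1) \to D[q]$, where $D[q]$ is $D$ placed in degree $q$. Let $\pr: Y^2 \to Y$ be the projection to $x_1$.

\begin{lemma}\label{chains}
For $Y = Y_1$, there are elements $c_m \in \Hom_\gG(R,N^m(Y))$ for $0 \le m < p$, and $c_p \in \Hom_\gG(R,\overline N(Y))$, with $c_m$ of degree $a+m$, such that
$$c_0 = 0, \qquad u\circ\pr\circ\, c_1 = \varepsilon, \qquad \partial c_m = b\,c_{m-1} \ \ (1 \le m<p), \qquad \partial c_p = \rho\, b\,c_{p-1}.$$
\end{lemma}

\begin{proof}
We show by induction on $m$ that $c_0,\dots,c_m$ exist on every $Y_i$. By \eqref{kunneth}, the homology of the tower $N^m(Y_i)$ is pro-isomorphic to $D^{\otimes m}$ in degree $mq$, to $D^{\otimes(m+1)}$ in degree $(m+1)q$, and to zero in other degrees. For $\overline N(Y_i)$ we get only $D^{\otimes p}$, in degree $pq$.

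For $m=1$, the map $u \circ \pr: N^1(Y_i) \to D[q]$ is onto, and it is a pro-isomorphism on $H_q$. Let $K_i$ be its kernel. The homology of $K_i$ is pro-isomorphic to $D \otimes D$, concentrated in degree $2q$. The obstruction to lifting the cycle $\varepsilon \in \Hom_\gG(R,D[q])$ to a cycle $c_1$ lies in $H_{q-1}(\Hom_\gG(R,K_i))$. This tower is pro-zero by Lemma \ref{lift}, because $\Ext^{a+2}(D,D\otimes D)=0$ by \eqref{vanish} and \eqref{range}. The obstructions for different $i$ map to one another, so they all vanish.

Now let $2 \le m<p$. Given $c_0, \dots, c_{m-1}$ on $Y_{i'}$, the element $b\,c_{m-1}$ is a cycle of degree $a+m-1$ in $\Hom_\gG(R,N^m(Y_{i'}))$, since $b^2=0$. The groups to be checked in Lemma \ref{lift} are
$$\Ext^{(m-1)a+1}(D,D^{\otimes m}) \quad\text{and}\quad \Ext^{ma+2}(D,D^{\otimes(m+1)}).$$
Both vanish by \eqref{vanish} and \eqref{range}. So for given $i$ and large enough $i'$, the cycle becomes a boundary on $Y_i$. We push $c_0,\dots,c_{m-1}$ forward to $Y_i$ and choose $c_m$ with $\partial c_m = b\,c_{m-1}$.

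For $m=p$, we argue in the same way with the cycle $\rho\,b\,c_{p-1}$. The only group to check is $\Ext^{(p-1)a+1}(D,D^{\otimes p})$, and it vanishes as well.
\end{proof}

We now assemble the $c_m$ into a map defined on the torus. An $m$-simplex of $T$ is a function $\tau:\{1,\dots,p\} \to S_m$, and it induces
$$\tau^*: Y^{m+1} \to Y^p, \qquad (x_0,\dots,x_m) \mapsto (x_{\tau(1)},\dots,x_{\tau(p)}).$$
We have $(d_j\tau)^* = \tau^* d^j$. The simplex $\tau$ is degenerate exactly when its image misses one of $1,\dots,m$, and then $\tau^*$ kills $N^m(Y)$. So nondegenerate simplices have $m \le p$. If $\tau$ is nondegenerate and $m=p$, then $\tau^*$ is the deletion of $x_0$ followed by a permutation $\bar\tau$ of the factors of $Y^p$. Define
$$\Phi: C(T) \to \Hom_\gG(R,C(Y^p))$$
on nondegenerate $m$-simplices by $\Phi(\tau) = \tau^*c_m$ if $m<p$, and $\Phi(\tau) = \bar\tau\, c_p$ if $m=p$. In both cases, Lemma \ref{chains} gives
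$$\partial\Phi(\tau) = \tau^* b\,c_{m-1} = \sum_j (-1)^j (d_j\tau)^*c_{m-1} = \Phi(\partial\tau).$$
Thus $\Phi$ commutes with the differentials and raises degree by $a$. It is $\pi$-equivariant by construction, and
\begin{equation}\label{diag}
\Phi(\Delta_*[S]) = \Delta_*\circ\pr\circ\, c_1.
\end{equation}

The element $\Phi([T])$ is a $\gG$-equivariant chain map $R \to C(Y^p)$ of degree $a+p$, whose values are fixed by $\pi$. With the usual signs, the composition
$$\kappa = \cP(u)\circ(1\otimes\Phi([T])): W \otimes R \to D^{\otimes p}$$
is therefore a $(\gG\times\pi)$-equivariant cocycle, of degree $pq-a-p = (p-1)a$. Since $W\otimes R$ is a projective resolution of $D$ over $\gG\times\pi$, it defines a class in $\Ext^{(p-1)a}_{\ff[\gG\times\pi]}(D,D^{\otimes p})$. The spectral sequence converging to this group has terms $H^i(\pi;\Ext^j(D,D^{\otimes p}))$ with $j \le (p-1)a$. These vanish by \eqref{vanish} and \eqref{range}, so $\kappa$ is a coboundary.

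From now on we forget the action of $\gG$. Choose $\xi \in R_0$ and a linear functional $\phi: D \to \ff$ with $\phi(\varepsilon\xi)=1$, and let $v = \phi\circ u$. Then $\cP(v) = \phi^{\otimes p}\circ\cP(u)$. Since $\xi$ is a cycle, the formula
$$\psi(w\otimes\tau) = \cP(v)\big(w\otimes\Phi(\tau)(\xi)\big)$$
defines a class $\psi \in H^{pq-a}_\pi(T)$.

Up to sign, $\psi/[T]$ is obtained by restricting $\kappa$ to $W\otimes\xi$ and applying the $\pi$-invariant functional $\phi^{\otimes p}$. Hence $\psi/[T]=0$. On the other hand, $z = \pr(c_1(\xi))$ is a $q$-cycle in $Y$ with $v(z) = \phi(\varepsilon\xi) = 1$. By \eqref{diag} and \eqref{p0},
$$\psi/\Delta_*[S] = \cP(v)/\Delta_*z = \lambda_q\, w_{(p-1)q} \ne 0.$$
This contradicts Lemma \ref{torus}. So $\delta(\gG) \le (p-1)(k-2)+2$, which proves the theorem. \qed

\subsection{Rational models}

\begin{corollary}\label{rational}
Let $\gG$ be a duality group of dimension $d$. Suppose that $\gG$ contains a duality group $\Lambda$ of dimension $d$ which has depth at least $\delta$ over every $\ff_p$. Then $\qdim(\gG) \ge d+\min\{\delta,3\}$. If $\delta \ge 3$, then $\qdim(\gG) = d+3$.
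\end{corollary}

\begin{proof}
Let $M$ be the universal cover of a rational manifold model. A compact manifold has the homotopy type of a finite complex. So the mapping cone of $C(M;\zz) \to C(E\gG;\zz)$ is homotopy equivalent to a finite complex of finitely generated free $\zz\gG$-modules. This complex is rationally acyclic, and hence contractible over $\qq\gG$. A contraction consists of finitely many matrices, so it is defined over $\zz[1/m]\gG$ for some $m$. It follows that $M$ is $\ff_p$-acyclic for every $p$ not dividing $m$.

As $M$ is simply connected, it is orientable, and Theorem \ref{obstruction} applies to the action of $\Lambda$. If $\delta \le 2$, it gives $\dim M \ge d+\delta$. If $\delta \ge 3$, it gives $\dim M > d+2$. In the second case $d \ge \delta \ge 3$, so Avramidi's theorem provides a model of dimension $d+3$.
\end{proof}

\section{Arithmetic Groups}\label{arithmetic}

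Let $G$ be a connected semisimple group over $\qq$, with $\qq$-rank $r$ and symmetric space $X$. Let $\gG$ be a torsion-free arithmetic subgroup. Borel and Serre \cite{bs} showed that $X/\gG$ is the interior of a compact manifold with boundary, and that $\gG$ is a duality group of dimension $d = \dim X-r$.

For $r \ge 1$, they also identified the dualizing module. Let $\mathcal{T}$ be the Tits building of $G$ over $\qq$. It has dimension $r-1$, and its $(c-1)$-simplices are the parabolic $\qq$-subgroups of corank $c$. Then $D$ is the Steinberg module $\St = \widetilde H_{r-1}(\mathcal{T})$, twisted by the orientation character of $X$. The twist has no effect on depth, and we suppress it.

By the Solomon--Tits theorem \cite{ab}, $\mathcal{T}$ has no other reduced homology, and the apartments containing a fixed chamber $B$ form a basis of $\St$. These apartments correspond to the chambers opposite to $B$, on which the rational points of the unipotent radical $U_B$ act simply transitively. Therefore $\St$ is a free $\ff[U_B(\qq)]$-module.

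We now assume that $\gG$ is neat, which holds after passing to a finite index subgroup. For an algebraic subgroup $H$, write $\gG_H = \gG \cap H(\qq)$.

\begin{lemma}\label{parabolic}
Let $P$ be a proper parabolic $\qq$-subgroup with unipotent radical $U$. For every module $V$, we have $H^j(\gG;\ff[\gG/\gG_P]\otimes V)=0$ if $j<\dim U$.
\end{lemma}

\begin{proof}
By \eqref{duality} and Shapiro's lemma, the group in question is $H_{d-j}(\gG_P;\St\otimes V)$. Choose a minimal parabolic $\qq$-subgroup $B \subset P$. Then $U \subset U_B$, so $\St$, and hence $\St\otimes V$, is free over $\gG_U$. It follows that
$$H_{d-j}(\gG_P;\St\otimes V) \cong H_{d-j}\big(\gG_P/\gG_U;(\St\otimes V)_{\gG_U}\big).$$
The quotient $\gG_P/\gG_U$ is a neat arithmetic subgroup of $P/U$, so it has finite cohomological dimension. The kernel $\gG_U$ is a lattice in $U(\mathbb{R})$, so it is a Poincar\'e duality group of dimension $\dim U$. Cohomological dimension is additive for such extensions \cite[Theorem 5.5]{bieri}, and thus
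$$\cd(\gG_P/\gG_U) = \cd(\gG_P)-\dim U \le d-\dim U.$$
So the homology above vanishes when $j<\dim U$.
\end{proof}

\begin{theorem}\label{arithdepth}
A neat arithmetic group of $\qq$-rank $r$ has depth at least $r$ over every field.
\end{theorem}

\begin{proof}
We may assume $r \ge 1$. The simplicial chains of $\mathcal{T}$ give an exact sequence
$$0 \to \St \to C_{r-1} \to \cdots \to C_0 \to \ff \to 0.$$
Tensor this with $V$ and break it into short exact sequences. We find that $H^j(\gG;\St\otimes V)$ vanishes provided that $H^{j-r}(\gG;V)$ vanishes and
$$H^{j-r+c}(\gG;C_{c-1}\otimes V) = 0 \quad\text{for } 1 \le c \le r.$$
Let $j<r$. The first group is in negative degree. The module $C_{c-1}$ is a finite sum of modules $\ff[\gG/\gG_P]$ with $P$ of corank $c$. The unipotent radical $U$ of such a $P$ involves $c$ distinct simple roots, so $\dim U \ge c > j-r+c$. The remaining groups therefore vanish by Lemma \ref{parabolic}.
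\end{proof}

Corollary \ref{bfp} follows by restricting the action to a neat subgroup and applying Theorem \ref{obstruction}, since
$$\dim X - r + 2 + \frac{r-2}{p-1} = \dim X - \frac{p-2}{p-1}\,(r-2).$$

\begin{proof}[Proof of Theorem \ref{main}(1)]
Apply Corollary \ref{rational} with $\Lambda$ a neat subgroup of finite index. This gives the lower bound for all $r$, and equality for $r \ge 3$. For $r \le 2$, the Borel--Serre compactification is a model of dimension $d+r$.
\end{proof}

\section{Mapping Class Groups and $\Out(F_n)$}\label{mcg}

For these groups we use subgroups of full dimension which are iterated extensions. This is possible because Theorem \ref{obstruction} does not require cocompactness.

Let $\Sigma_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures, and let $\Sigma_g = \Sigma_{g,0}$. For $g \ge 2$, torsion-free finite index subgroups of $\Mod(\Sigma_g)$ are duality groups of dimension $4g-5$ \cite{harer}. The exact sequences in the next proof can be found in \cite{fm}. The construction is a variant of one due to Mess.

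\begin{lemma}\label{mess}
For $g \ge 2$, $\Mod(\Sigma_g)$ contains a duality group $\Lambda_g$ of dimension $4g-5$ and depth at least $g+1$ over every field.
\end{lemma}

\begin{proof}
By the Birman exact sequence, $\PMod(\Sigma_{0,6})$ is an iterated extension of free groups of ranks $4$, $3$ and $2$. By Lemma \ref{extension}, it has dimension and depth $3$. The quotient of $\Mod(\Sigma_2)$ by the hyperelliptic involution is $\Mod(\Sigma_{0,6})$. So $\Mod(\Sigma_2)$ has a torsion-free subgroup $\Lambda_2$ isomorphic to a finite index subgroup of $\PMod(\Sigma_{0,6})$.

For $g \ge 3$, let $H$ be the stabilizer of an oriented nonseparating curve in $\Sigma_g$. Cutting along the curve and then filling in the punctures gives surjections
$$H \to \PMod(\Sigma_{g-1,2}) \to \Mod(\Sigma_{g-1,1}) \to \Mod(\Sigma_{g-1}).$$
Their kernels are $\zz$, the nonabelian free group $\pi_1(\Sigma_{g-1,1})$, and $\pi_1(\Sigma_{g-1})$. Let $\Lambda_g \subset H$ be the preimage of $\Lambda_{g-1}$. By Lemma \ref{extension}, the dimension goes up by $1+1+2$, and the depth goes up by at least one.
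\end{proof}

Torsion-free finite index subgroups of $\Out(F_n)$ are duality groups of dimension $2n-3$ \cite{cv}, \cite{bfout}. The subgroup below is well known.

\begin{lemma}\label{out}
For $n \ge 2$, $\Out(F_n)$ contains a duality group of dimension and depth $2n-3$ over every field.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a basis, and let $F = \langle x_1,x_2\rangle$. Consider the automorphisms which preserve $F$ and send each $x_i$ with $i \ge 3$ into $Fx_iF$. They form a group $F^{2n-4}\rtimes\Aut(F)$. The inner automorphisms in this group are the conjugations by elements of $F$, so its image $A$ in $\Out(F_n)$ fits into an exact sequence
$$1 \to F^{2n-4} \to A \to \Out(F) \cong GL_2(\zz) \to 1.$$
The preimage of a nonabelian free subgroup of finite index in $GL_2(\zz)$ is an iterated extension of $2n-3$ nonabelian free groups of finite rank. Now apply Lemma \ref{extension}.
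\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Intersect $\gG$ with the subgroup from Lemma \ref{mess} or Lemma \ref{out}. The intersection has finite index in that subgroup. It is therefore a duality group of the same dimension as $\gG$, and its depth is at least $3$. Corollary \ref{rational} gives $\qdim(\gG) = (4g-5)+3$ and $\qdim(\gG) = (2n-3)+3$, respectively.
\end{proof}

\begin{remark}
In the lower bounds of Theorem \ref{main}, compactness is used only to find one prime $p$ for which the universal cover is $\ff_p$-acyclic. They hold for any manifold with fundamental group $\gG$ for which such a prime exists. For an arbitrary manifold rationally equivalent to $B\gG$, we can still apply Lemma \ref{low} with $\ff=\qq$. This shows that the value in Theorem \ref{main}(1) is the answer to Avramidi's question without any restriction when $r \le 2$. In all other cases of the theorem, the unrestricted answer is $d+2$ or $d+3$, where $d = \cd(\gG)$. We do not know if $d+2$ occurs.
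\end{remark}

\end{document}
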